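# Parity Multicut is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Parity Multicut we are given an undirected graph and a list of terminal pairs, each with a forbidden parity. The task is to delete at most $k$ vertices (or edges) so that no pair is joined by a path of its forbidden parity. Lokshtanov and Ramanujan (ICALP'12) proved that the multiway cut case is fixed-parameter tractable. The general case, which contains both Multicut and Subset Odd Cycle Transversal, has remained open.

We give a randomized FPT algorithm for Parity Multicut parameterized by $k$ alone. It handles vertex and edge deletion, undeletable elements and arbitrary weights. It also extends from parity to path labels in any finite group.

We follow the strategy of Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström (2026) for modular linear equations: relax the problem by allowing ambiguous values, and make the relaxation exact by randomly covering a hidden balanced subgraph. In our setting the hidden subgraph may have unboundedly many boundary vertices, and we prove a covering theorem that allows this. We solve the relaxation by combining flow-augmentation with an isolation step and a grid-exclusion argument.

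## 1 Introduction

A graph separation problem asks for a small set of vertices or edges that meets every path or cycle of a prescribed kind. Two ways of prescribing them have shaped the parameterized study of these problems. One fixes the endpoints, as in Multicut. The other fixes the parity of the length, as in Odd Cycle Transversal. *Parity Multicut* combines the two: for each given pair $(s,t)$ we must destroy all odd $s$–$t$ paths, or all even ones. The problem is NP-hard even for a single pair [19].

With the solution size $k$ as the parameter, the following is known.

1. Multicut is FPT [3, 22], also with weights [16]. See [5] for a recent faster algorithm.
2. Odd Cycle Transversal is FPT [24]. So is its generalization Group Feedback Vertex Set [7, 10], also with weights [16].
3. Subset Odd Cycle Transversal, where only the odd cycles through given terminals must be hit, is FPT [13, 18].
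4. Parity Multiway Cut, where each terminal forbids a parity towards all other terminals, is FPT [19]. A variant in acyclic digraphs is treated in [4].

The work of Lokshtanov and Ramanujan [19] leaves the case of an arbitrary list of pairs open, and to our knowledge it has not been resolved since. We settle it in a more general form.

In a graph labelled by a group $\Gamma$, a *request* is a triple $(s,t,h)$ with $s\ne t$ and $h\in\Gamma$. A simple $s$–$t$ path is *bad* if its label differs from $h$.

> **Group Multicut**
>
> **Instance:** A finite group $\Gamma$, a $\Gamma$-labelled graph $G$, a set of requests, a set $U\subseteq V(G)$ of deletable vertices, weights $\omega:U\to\mathbb N$, and an integer $k$.
>
> **Parameter:** $k+|\Gamma|$.
>
> **Goal:** Find a *solution* of minimum weight, where a solution is a set $Z\subseteq U$ with $|Z|\le k$ that meets every bad path.

**Theorem 1.** *There is a randomized algorithm for Group Multicut that runs in time $f(k,|\Gamma|)\cdot n^{O(1)}$ for a computable function $f$. Every set it returns is a solution. If a solution exists, it returns one of minimum weight with probability at least $2/3$.*

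Parity Multicut is the case $\Gamma=\mathbb Z_2$ with the nonzero label on every edge. For edge deletion, subdivide each edge, put its label on one half and the identity on the other, and let only the subdivision vertices be deletable.

**Corollary 2.** *The vertex and edge versions of Parity Multicut, with or without weights, have randomized FPT algorithms parameterized by $k$.*

Theorem 1 covers the undirected problems in items 1–4 for every fixed finite group. Two requests with different labels force a pair to be separated. A request that repeats the ends and the label of an edge forbids unbalanced cycles through that edge. The weighted versions of items 3 and 4 also appear to be new.

**Technical overview.** If requests concerned walks, the problem would be a cut problem in the product of $G$ with $\Gamma$. Simple paths behave differently. Take a path of even length from $s$ to $t$ and hang a triangle on each inner vertex. The only $s$–$t$ path is even, but a walk can change its parity in any triangle.

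Now add a vertex $z$ with a neighbour off the path in every triangle. Then $\{z\}$ hits all odd $s$–$t$ paths. The reason is a long list of cut vertices that appear only after $z$ is deleted. Detecting such cut vertices is the main difficulty.

### 1.1 Covering with Cut Vertices

Dabrowski et al. [8] solve Min-2-Lin$(\mathbb Z_{p^d})$ through a relaxation in which a variable may take a set of values. Their *balanced subgraph covering*, which extends the shadow covering of Marx and Razgon [22], samples information about an unknown balanced subgraph that can be carved out by $k$ deletions. The relaxation becomes exact once this information is added to it.

Our hidden balanced subgraph consists of the vertices reached from a small root set without crossing an unbalanced block of $G-Z$. As the example shows, it has no small boundary, so the theorem of [8] does not apply. We instead sample vertex sets that avoid the hidden subgraph and whose removal exposes all but boundedly many of its cut vertices (Theorem 8). As in [8], the solution is never exchanged for a more convenient one, so weights cause no difficulty.

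### 1.2 Algorithm for Group Multicut

Our relaxation assigns to each vertex the *set* of labels of the walks that reach it from a root. Walks may not retreat through an exposed cut vertex. In addition, a relaxed solution may name boundedly many vertices that can be visited only once.

Simple paths obey both rules, so every relaxed solution is a solution. The covering theorem gives the converse with good probability. The result is a version of Digraph Pair Cut [17] in which arcs are deleted in bundles.

### 1.3 Solving the Relaxation

In [8] the relaxation is passed to the MinSat algorithm of Kim et al. [15]. Our bundles need not meet the $2K_2$-freeness condition of that algorithm, so we use the framework of Hatzel et al. [12]. There, flow-augmentation [14] produces a constraint problem with few variables, which is tractable if its permutation constraints contain no large grid.

We supply two ingredients for this framework. One is an augmentation procedure for pair cuts (Lemma 16). The other is a proof that our bundles, after filtering, cannot form large grids (Lemmas 17 and 18).

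**Roadmap.** Section 2 collects definitions and known results. Section 3 proves the covering theorem. Section 4 defines the relaxation and derives Theorem 1, using a solver that is constructed in Section 5. Section 6 lists open questions.

## 2 Preliminaries

**Graphs.** Graphs have no loops but may have parallel edges, and two parallel edges form a cycle. Paths are simple. We write $N(Y)$ for the open neighbourhood of $Y$, and $Y+c$ and $Y-c$ for adding and removing one element. A vertex $c$ *separates $v$ from $W$* if every path from $W$ to $v$ contains $c$.

**Group labels.** A $\Gamma$-labelling assigns an element of $\Gamma$ to each orientation of each edge, with inverse elements on opposite orientations. The label of a walk is the product of the labels along it. A graph is *balanced* if all its cycles have the identity label $1$. In a balanced graph, all walks from one given vertex to another have the same label.

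**Blocks.** A *block* is a maximal connected subgraph without a cut vertex. Every cycle lies in one block, and a path between two vertices of a block stays in that block.

Root a connected graph at a vertex $\rho$. The *top* of a block $B$, written $\mathrm{top}(B)$, is its vertex closest to $\rho$. Its *piece* is $B^\circ=V(B)-\mathrm{top}(B)$. The pieces partition the vertices other than $\rho$, and the *parent* of $B$ is the block whose piece contains $\mathrm{top}(B)$. We use three standard facts.

- **(B1)** An edge at $x\in B^\circ$ lies either in $B$ or in a block with top $x$. In the second case, $x$ separates the other end from $\rho$.
- **(B2)** No vertex of $B^\circ$ separates another vertex of $B^\circ$ from $\rho$.
- **(B3)** After $\mathrm{top}(B)$ is deleted, the component containing $B^\circ$ consists of the pieces of $B$ and its descendants.

**Important separators.** We use the standard enumeration results in the following form.

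**Lemma 3** ([21]; see [6, Chapter 8]). *Let $x$ be a vertex, $T$ a vertex set not containing $x$, and $b$ an integer. The following can be computed in time $4^bn^{O(1)}$.*

1. *In a graph: a family $\mathcal K(x,T,b)$ of at most $4^b$ connected sets that contain $x$, avoid $T$ and have at most $b$ neighbours, such that every set with these properties is contained in a member.*
2. *In a digraph: a family of at most $4^b$ arc sets of size at most $b$ that cut $x$ from $T$, such that for every arc set $F$ with these properties, some member leaves reachable from $x$ everything that $F$ does.*

**Flow-augmentation.** An $\mathsf{st}$-cut $F$ in a digraph $D$ is a *star cut* if it consists of exactly the arcs leaving the set reachable from $\mathsf s$ in $D-F$. That set is its *source side*. Its *core* consists of the arcs of $F$ whose heads reach $\mathsf t$ in $D-F$.

**Theorem 4** ([14, Theorem 3.1]). *There is a randomized polynomial-time algorithm that, given $(D,\mathsf s,\mathsf t,\kappa)$, adds arcs of infinite capacity to $D$ and returns a maximum $\mathsf{st}$-flow of the new digraph as a collection of paths. For every star cut $F$ with $|F|\le\kappa$, the following holds in the new digraph with probability $2^{-O(\kappa^4\log\kappa)}$: the source side of $F$ is unchanged, the core of $F$ is a minimum $\mathsf{st}$-cut, and each flow path contains one core arc and no other arc of $F$.*

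**Grids.** An *$\ell$-grid* in a 0/1 matrix is a partition of the rows and of the columns into $\ell$ intervals each, such that all $\ell^2$ resulting submatrices contain a 1. We identify a relation between two ordered sets with its matrix.

**Theorem 5** (Marcus and Tardos [20]; see also [11]). *There is a computable $c_\ell$ such that every $a\times b$ matrix without an $\ell$-grid has at most $c_\ell(a+b)$ ones.*

**Rooted instances.** An instance is *rooted* if it comes with a nonempty set $W\subseteq V(G)\setminus U$ that meets every bad path. A request $(s,t,h)$ is *$w$-linked* in a subgraph $G'$ if $G'$ has an $s$–$t$ path containing $w$. This can be tested by a flow computation.

A quantity is *bounded* if it is at most a computable function of $k+|W|+|\Gamma|$. A probability is *good* if it is at least $(\log n)^{-b}$ for a bounded $b$, where $n\ge4$ is the input size. Since $(\log n)^b\le b^{O(b)}n$, a good success probability can be amplified in FPT time.

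## 3 Covering with Cut Vertices

Throughout this section we fix a rooted instance and a solution $Z$, and put $H=G-Z$. The algorithms do not know $Z$.

### 3.1 Cells and Pockets

Let $A$ be a connected subgraph of $H$ that is a union of blocks or a single vertex. For $c\in V(A)$, the *pocket* $P(A,c)$ is the vertex set of the component of $c$ in $H-E(A)$.

**Lemma 6.** *We have $P(A,c)\cap V(A)=\{c\}$. The pockets of $A$ partition the component of $H$ containing $A$, and $N_G(P(A,c)-c)\subseteq Z+c$.*

*Proof.* Suppose $H-E(A)$ has a path between distinct vertices of $A$, and take a shortest one. Together with a path in $A$, it forms a cycle with edges both inside and outside $A$. This is impossible because a cycle lies in one block. The other statements follow from the first. ∎

An edge of $H$ is *dirty* if its block is unbalanced, and *clean* otherwise. A *cell* is a component of the graph obtained from $H$ by deleting the dirty edges. Cells are balanced, and Lemma 6 applies to them.

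**Lemma 7.** *Suppose the ends of a request $(s,t,h)$ lie in one component of $H$. Then all $s$–$t$ paths of $H$ lie in one cell, and all $s$–$t$ walks in that cell have label $h$.*

*Proof.* Suppose an $s$–$t$ path uses an edge of an unbalanced block $B$. It meets $B$ in a subpath with distinct ends $u,v$. By Menger's theorem, $B$ has two disjoint, possibly trivial, paths from $\{u,v\}$ to an unbalanced cycle. Following this cycle in its two directions gives two $u$–$v$ paths in $B$ with different labels. Hence $H$ has two $s$–$t$ paths with different labels, and one of them is bad. This contradicts the choice of $Z$.

So all $s$–$t$ paths are clean. They have label $h$, and the claim about walks follows because cells are balanced. ∎

We need two kinds of pockets.

- Let $X$ be the set of vertices in cells that meet $W$. This is the hidden balanced part of $H$. For a vertex $c\in X$ in the cell $A$, put $P_c=P(A,c)$. We call $c$ a *gate* if $P_c\neq\{c\}$.
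- For $w\in W$, let $A_w$ consist of $w$ and all unbalanced blocks of $H$ containing $w$. For $c\in V(A_w)-w$, put $Q_{w,c}=P(A_w,c)$. These sets partition $P_w-w$. A cell that meets one of them is contained in it.

A gate $c$ is *ordinary* if $P_c\cap W=\emptyset$. At most $|W|$ cells meet $W$, and each has at most $|W|$ pockets meeting $W$. So all but $|W|^2$ gates are ordinary.

If $c$ is ordinary, then $P_c\cap X=\{c\}$, because any other cell meeting $P_c$ lies inside it and therefore avoids $W$. Distinct ordinary gates $c,c'$ have disjoint pockets. Otherwise the connected set $P_{c'}$, which avoids $c$, would lie in $P_c-c$, although it contains $c'\in X$.

A gate $c$ is *sealed* in an induced subgraph $G'$ of $G$ if $P_c\subseteq V(G')$ and $c$ separates every vertex of $P_c$ from $W$ in $G'$.

**Theorem 8.** *There are a bounded number $\beta$ and a randomized FPT algorithm that outputs induced subgraphs $G=G_0\supseteq G_1\supseteq\dots\supseteq G_k$ and sets $M_w\subseteq V(G)-w$ for $w\in W$, with the following guarantee. For every solution $Z$, with good probability there is a set $C\subseteq V(H)$ with $|C|\le\beta$ such that:*

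- **(C1)** *$X\subseteq V(G_k)$;*
- **(C2)** *every gate outside $C$ is sealed in some $G_j$;*
- **(C3)** *for every $w\in W$, each vertex of $M_w\cap P_w$ lies in $Q_{w,c}-c$ for some $c\in C$;*
- **(C4)** *for every $w\in W$, no request with both ends in a set $Q_{w,c}$ with $c\notin C$ is $w$-linked in $G-M_w$.*

We first give a general sampling procedure. We then apply it to unbalanced cycles to obtain (C1) and (C2), and to request paths to obtain (C3) and (C4).

### 3.2 Sampling Procedure

In this subsection $G$ is any graph with at most $n$ vertices. Let $\mathcal O$ be a family of connected subgraphs of $G$, called *obstacles*, each with two designated vertices called its *tips*.

A *fractional packing* gives the obstacles nonnegative weights so that the obstacles through any vertex weigh at most 1 in total. We assume that a lightest obstacle under given nonnegative vertex weights can be found in polynomial time. A maximum fractional packing with polynomial support can then be computed by the ellipsoid method [9].

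> **Algorithm** $\mathsf{Sample}(G,\mathcal O,k)$
>
> 1. Compute a maximum fractional packing. Let $\nu(v)\le1$ be the total weight of the obstacles with tip $v$.
> 2. Choose $a\in\{1,\dots,\lceil\log 2n\rceil\}$ uniformly and put $p=2^{-a}$.
> 3. Put each vertex $v$ into a set $T$ independently with probability $p\nu(v)$.
> 4. Let $S_0$ be the union of the sets $N(K)$ over all $t\in T$ and $K\in\mathcal K(t,T-t,k+1)$.
> 5. Return a uniformly random subset $S$ of $S_0$.

Put $N_b=k(k+2)+2b+2$.

**Lemma 9.** *Let $Z\subseteq\Phi\subseteq V(G)$ with $|Z|\le k$ and $|\Phi|\le b$. Let $Y\subseteq V(G)\setminus\Phi$ satisfy $N(Y)\subseteq\Phi$. Let $P_1,\dots,P_N\subseteq Y$ be disjoint connected sets with $N\ge N_b$, and let $c_i\in P_i$. Assume:*

- **(P1)** *$N(P_i-c_i)\subseteq Z+c_i$ for all $i$;*
- **(P2)** *every $P_i$ contains an obstacle, and every obstacle inside $Y$ lies inside some $P_i$;*
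- **(P3)** *every obstacle inside $P_i$ has a tip in a component of $G[P_i-c_i]$ that has a neighbour in $Z$.*

*Then, with probability at least $1/(f(k,b)\log n)$ for a computable $f$, the set $S$ meets $Z$ and there is a set $I$ of at most $k(k+2)$ indices such that*
$$S\cap(Y\cup\Phi)\subseteq Z\cup\bigcup_{i\in I}(P_i-c_i).$$

*Proof.* The obstacles meeting $\Phi$ weigh at most $b$ in total. Every other obstacle meeting $Y$ lies inside some $P_i$. Let $\mu_i$ be the total weight of the obstacles inside $P_i$.

Suppose $r$ indices have $\mu_i<1/2$. Discard the obstacles inside these $r$ sets and those meeting $\Phi$, and insert one obstacle of weight 1 into each of the $r$ sets. This is again a packing, and its value has grown by at least $r/2-b$. Hence $r\le2b$.

Call $v\in P_i-c_i$ *useful* if its component in $G[P_i-c_i]$ has a neighbour in $Z$, and fix one such neighbour $z(v)$. Let $u_i(z)$ be the $\nu$-weight of the useful vertices $v\in P_i$ with $z(v)=z$. By (P3), $\sum_z u_i(z)\ge\mu_i$.

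For each $z\in Z$, put into $I$ the $k+2$ indices with the largest values $u_i(z)$. Define
$$Y'=Y\setminus\bigcup_{i\in I}P_i,\qquad \Phi'=\Phi\cup\{c_i:i\in I\},\qquad \Lambda=\sum_{i\notin I}\sum_{z\in Z}u_i(z).$$
Then $N(Y')\subseteq\Phi'$ by (P1), and $\nu(Y')\le2b+2\Lambda$. The choice of $N_b$ gives $1\le\Lambda\le n$. We condition on the choice of $a$ for which $1/4<p\Lambda\le1/2$.

*Choosing groups.* Fix $z\in Z$ with $\sum_{i\notin I}u_i(z)\ge\Lambda/k$, and put $\delta=\Lambda/(2k(k+3))$. We claim that there are $k+3$ disjoint index sets, each with $u_i(z)$-sum at least $\delta$, such that the first avoids $I$ and each of the others avoids $I$ or lies in $I$.

If some $i\notin I$ has $u_i(z)\ge\delta$, take $\{i\}$ and the $k+2$ singletons put into $I$ for $z$. Otherwise, greedily form $k+3$ sets of indices outside $I$, each with sum in $[\delta,2\delta)$.

Let the *groups* $\Theta_0,\dots,\Theta_{k+2}$ be the corresponding sets of useful vertices $v$ with $z(v)=z$. Consider the event that $T\cap Y'$ consists of exactly one vertex from each group inside $Y'$, and that $T$ meets every other group. We have $1-x\ge4^{-x}$ on $[0,1/2]$ and $1-e^{-x}\ge x/2$ on $[0,1]$. So the event has probability at least
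$$(p\delta/2)^{k+3}\,4^{-p\nu(Y')}\ \ge\ (16k(k+3))^{-(k+3)}\,4^{-(b+1)}.$$
Assume that it occurs.

*The vertex $z$ lies in $S_0$.* Let $t$ be the vertex of $T\cap\Theta_0$, say $t\in P_i$, and let $K$ be its component in $G[P_i-c_i]$. Then $K\cap T=\{t\}$, $|N(K)|\le k+1$ and $z\in N(K)$. So some $K^*\in\mathcal K(t,T-t,k+1)$ contains $K$.

The other groups give $k+2$ paths from $z$ to $T-t$ that are disjoint apart from $z$. If $z$ were in $K^*$, these paths would contain $k+2$ distinct vertices of $N(K^*)$. Hence $z\in N(K^*)\subseteq S_0$.

*The set $S_0\cap Y'$ is small.* The argument is that of the anti-isolation lemma of [23]. Suppose $K'\in\mathcal K(t',T-t',k+1)$ has a neighbour in $Y'$. Since $K'$ is connected, it either lies in $Y'$ or contains some $x\in\Phi'$. In the first case, $t'$ is one of the at most $k+3$ vertices of $T\cap Y'$.

In the second case, suppose $x\ne t'$. The component of $x$ in $G[K'-t']$ avoids $T$, is adjacent to $t'$, and has at most $k+2$ neighbours. A member of $\mathcal K(x,T,k+2)$ containing it has $t'$ as a neighbour. Thus there are at most $k+3+|\Phi'|(1+(k+2)4^{k+2})$ possible vertices $t'$. Each contributes at most $(k+1)4^{k+1}$ vertices to $S_0$.

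So $|S_0\cap(Y'\cup\Phi')|$ is at most a computable function $s$ of $k$ and $b$. With probability at least $2^{-s}$, Step 5 gives $S\cap(Y'\cup\Phi')=\{z\}$, which implies the lemma. ∎

We use two families of obstacles. The first consists of the paths between the ends of specified requests, with their ends as tips. The second consists of the unbalanced cycles, with any two vertices as tips.

In both cases a lightest obstacle is found by shortest path computations. For cycles, search $V(G)\times\Gamma$ for a lightest closed walk with label different from 1. Its edges contain an unbalanced cycle of no greater weight.

### 3.3 Sealing the Gates

We return to the rooted instance. Define
$$\beta_0=|W|^2,\qquad \beta_{j+1}=\beta_j+(k+|W|+1)N_{k+\beta_j}.$$

Let $\widehat G_j$ be $G_j$ with a new vertex $\rho$ joined to $W\cap V(G_j)$ by edges labelled 1. Separation from $W$ in $G_j$ is the same as separation from $\rho$ in $\widehat G_j$. We consider only the blocks in the component of $\rho$, rooted at $\rho$. The *depth* of a block is the number of its unbalanced proper ancestors.

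For $j=0,\dots,k-1$, construct $G_{j+1}$ as follows.

1. Choose $d\in\{0,\dots,k+|W|-1\}$ uniformly.
2. For each unbalanced block $B$ of $\widehat G_j$ of depth $d$, independently put $S_B=\emptyset$ with probability $1/2$. Otherwise, let $S_B$ be the output of $\mathsf{Sample}$ on $G[B^\circ]$ and its unbalanced cycles.
3. Put $G_{j+1}=G_j-\bigcup_BS_B$.

**Lemma 10.** *With good probability, (C1) and (C2) hold for a set of at most $\beta_k$ gates.*

*Proof.* We define growing sets $C_j$ of gates with $|C_j|\le\beta_j$, where $C_0$ consists of the gates that are not ordinary. A gate is *open* at stage $j$ if it is outside $C_j$ and is sealed in none of $G_0,\dots,G_j$. We maintain the following invariants, which hold for $j=0$:

1. $X\subseteq V(G_j)$;
2. $P_c\subseteq V(G_j)$ for every open gate $c$;
3. if some gate is open, then $|Z\setminus V(G_j)|\ge j$.

They imply the lemma. Indeed, if a gate were open at stage $k$, then $G_k\subseteq H$ by invariant 3, and the gate would be sealed in $G_k$ by invariant 2 and Lemma 6.

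Assume the invariants at stage $j$. Call a block of $\widehat G_j$ *special* if it is unbalanced and its piece meets $X$.

**Claim 10.1.** *If $B^\circ$ meets $X$, then $\mathrm{top}(B)\in X+\rho$. There are at most $k+|W|$ special blocks, and each has depth less than $k+|W|$.*

*Proof of claim.* A vertex of $B^\circ\cap X$ is reached from $\rho$ by an edge to $W$ followed by a clean path inside $X$. This path contains $\mathrm{top}(B)$, which gives the first statement. Moreover, its last edge lies in $B$.

Suppose $B$ is special and $B^\circ$ avoids $Z\cup W$. Then $\rho\notin V(B)$ and $B\subseteq H$. So $B$ lies in an unbalanced block of $H$, and that last edge is dirty, a contradiction. As pieces are disjoint, there are at most $k+|W|$ special blocks. By the first statement, every unbalanced ancestor of a special block is special, which bounds the depth. ⋄

**Claim 10.2.** *Let $c\in B^\circ$ be open. Then $B$ is special, and $P_c$ lies in the pieces of $B$ and its descendants. The set $P_c\cap B^\circ$ is connected and contains an unbalanced cycle. Every component of $G[(P_c\cap B^\circ)-c]$ has a neighbour in $Z\cap B^\circ$.*

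*Proof of claim.* Since $P_c\cap X=\{c\}$, the connected set $P_c$ avoids $\mathrm{top}(B)$. Its location follows from (B3). The set $P_c\cap B^\circ$ is connected because paths between vertices of $B$ stay in $B$.

Since $c$ is not sealed, some component $K$ of $H[P_c-c]$ is not separated from $\rho$ by $c$ in $\widehat G_j$. An edge from $c$ to $K$ is dirty, so it lies in an unbalanced block $B'$ of $H$, and $V(B')\subseteq K+c$. The block of $\widehat G_j$ containing $B'$ cannot have top $c$, so it is $B$ by (B1). Thus $B$ is special and $V(B')\subseteq P_c\cap B^\circ$.

Finally, $B-c$ is connected and contains $\mathrm{top}(B)$. So every component of $G[(P_c\cap B^\circ)-c]$ has a neighbour $u\in V(B)\setminus P_c$. As $P_c$ avoids $W$, we have $u\ne\rho$. Hence $u\in Z$ by Lemma 6, and $u\neq\mathrm{top}(B)$ by Claim 10.1. ⋄

Put $b=k+\beta_j$, and start with $C_{j+1}=C_j$. For each special block with fewer than $N_b$ open gates in its piece, add these gates to $C_{j+1}$. If no open gate remains, it suffices that $S_B=\emptyset$ for all sampled special blocks, since the pieces of the other sampled blocks avoid $X$.

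Otherwise, let $B$ be a block of minimum depth whose piece contains a remaining open gate. With good probability, $d$ is the depth of $B$, the procedure $\mathsf{Sample}$ is called on $B$, and all other sampled special blocks receive the empty set. We apply Lemma 9 in $G[B^\circ]$ with the following data:

- the solution set $Z\cap B^\circ$ and the set $\Phi=(Z\cup C_j)\cap B^\circ$;
- the sets $P_c\cap B^\circ$, with distinguished vertex $c$, for the open gates $c\in B^\circ$;
- the union $Y$ of these sets and $(X\setminus C_j)\cap B^\circ$.

To check the hypotheses, let $vu$ be an edge of $H$ with $v\in Y$ and $u\in B^\circ$. If $v\in P_c-c$ for one of the chosen gates, then $u\in P_c$. If $v\in X$ and the edge is clean, then $u\in X$. If $v\in X$ and the edge is dirty, then $v$ is a gate and $u\in P_v$. By (B2), $v$ does not separate $u$ from $W$ in $G_j$ or in any earlier graph, so $v$ is open.

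Thus $Y$ has all its neighbours in $\Phi$, and every dirty edge within $Y$ lies in one of the chosen pockets. An unbalanced cycle in $Y$ has only dirty edges and the pockets are disjoint, so the cycle lies in one pocket. The remaining hypotheses follow from Lemma 6 and Claim 10.2.

Suppose the conclusion of Lemma 9 holds, and add the gates indexed by $I$ to $C_{j+1}$. Then $|C_{j+1}|\le\beta_{j+1}$. The set $S_B$ avoids $X$ and meets $Z$, which gives invariants 1 and 3.

For invariant 2, let $c$ be a gate that is still open, with $c\in B_1^\circ$. The block $B_1$ is unbalanced and has depth at least $d$, so none of its proper descendants was sampled. By Claim 10.2, only $S_{B_1}$ could meet $P_c$. If $B_1\ne B$, nothing was removed from $B_1^\circ$. If $B_1=B$, then $S_B$ avoids $P_c$ by Lemma 9. ∎

### 3.4 Unlinking the Requests

For each $w\in W$, start with $M^0=\emptyset$ and perform rounds $j=0,\dots,k-1$. With probability $1/2$, put $M^{j+1}=M^j$. Otherwise, obtain $M^{j+1}$ by adding the output of $\mathsf{Sample}$ on $G-M^j-w$. The obstacles are the paths of this graph that join the ends of a request that is $w$-linked in $G-M^j$. Finally, put $M_w=M^k$.

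**Lemma 11.** *For each $w\in W$, with good probability, (C3) and (C4) hold for $w$ and a set of at most $\beta_k$ vertices of $H$.*

*Proof.* Write $Q_c=Q_{w,c}$. We define growing sets $E_j\subseteq V(A_w)-w$ with $E_0=\emptyset$ and $|E_j|\le\beta_j$. A vertex $c\notin E_j$ is *critical* at stage $j$ if $Q_c$ contains both ends of a request that is $w$-linked in $G-M^j$. We maintain two invariants:

1. $M^j\cap P_w\subseteq\bigcup_{c\in E_j}(Q_c-c)$;
2. if some vertex is critical, then $|Z\cap M^j|\ge j$.

Consider a request that makes $c$ critical, and split its path through $w$ into two halves at $w$. One half avoids $c$, so it leaves $Q_c-c$ through $Z\setminus M^j$. Therefore:

$(*)$ One end of the request lies in a component of $G[Q_c-c]$ with a neighbour in $Z\setminus M^j$.

By $(*)$ and invariant 2, no vertex is critical at stage $k$. So the invariants imply the lemma.

Put $b=k+\beta_j$. If fewer than $N_b$ vertices are critical, add them to $E_j$ to obtain $E_{j+1}$, and condition on $M^{j+1}=M^j$.

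Otherwise, condition on $\mathsf{Sample}$ being called. Apply Lemma 9 in $G-M^j-w$ with the solution set $Z\setminus M^j$, the sets $Q_c$ for critical $c$, and
$$\Phi=(Z\setminus M^j)\cup E_j,\qquad Y=\bigcup_{c\notin E_j}Q_c.$$
The set $Y$ lies in this graph by invariant 1. Lemma 6 gives $N(Y)\subseteq\Phi$ and (P1). Each critical $Q_c$ is connected, so it contains an obstacle. By Lemma 7, an obstacle inside $Y$ lies in one cell, and hence in one $Q_c$, whose vertex $c$ is then critical. This proves (P2), and (P3) is $(*)$.

When the conclusion of Lemma 9 holds, adding the vertices indexed by $I$ to $E_j$ gives both invariants at stage $j+1$. ∎

*Proof of Theorem 8.* Run the constructions of Lemmas 10 and 11 independently. Conditions (C1)–(C4) are preserved when $C$ grows. So we may take the union of the sets given by the lemmas, with $\beta=(|W|+1)\beta_k$. ∎

## 4 Algorithm for Group Multicut

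### 4.1 Reduction to Rooted Instances

**Lemma 12.** *Suppose that a randomized FPT algorithm for rooted instances returns only solutions, and returns an optimal one with good probability whenever one exists. Then Theorem 1 holds.*

*Proof.* We use iterative compression [24], adding the requests one at a time. If $Z_0$ is a solution for the previous requests and $(s,t,h)$ is the next one, then $W_0=Z_0+s$ meets every bad path.

Try every intersection of the new solution with $W_0$. Delete these vertices and their requests, lower the budget, and make the rest of $W_0$ undeletable. The resulting instance either has no bad paths or is rooted with at most $k+1$ roots. Amplify each call by repetition and keep the lightest result. If some prefix of the requests has no solution, then neither has the whole instance. ∎

### 4.2 Relaxation

Take any output of the algorithm of Theorem 8. Let $\mathrm{rk}(v)$ be the largest $j$ with $v\in V(G_j)$. Put $q=k+\beta$, and give every vertex an independent uniform *role* $r(v)\in[q]$, as in colour-coding [1].

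A *state* is a tuple $\sigma=(w,g,j,m,J)$ that summarizes a walk. Its entries are:

- the root $w\in W$;
- the label $g\in\Gamma$;
- the *level* $j\in\{0,\dots,k\}$, which is the least rank visited;
- a *mark* $m\in\{0,1\}$, which records a visit to $M_w$;
- a set $J\subseteq[q]$ of spent roles.

The digraph $D$ has a source $\mathsf s$ and two nodes $v^-_\sigma,v^+_\sigma$ for every vertex $v$ and state $\sigma$. It has three kinds of arcs.

1. *Start arcs* $\mathsf s\to w^+_{(w,1,\mathrm{rk}(w),0,\emptyset)}$ for $w\in W$.
2. *Step arcs*
$$v^+_{(w,g,j,m,J)}\to u^-_{(w,\,g\gamma,\,\min(j,\mathrm{rk}(u)),\,m,\,J)}$$
for each edge from $v$ to $u$ with label $\gamma$. Such an arc is present if $u\ne w$, $j\le\mathrm{rk}(v)$, and $u$ does not separate $v$ from $W$ in $G_j$.
3. *Inner arcs at $v$*, of the form $v^-_{(w,g,j,m,J)}\to v^+_{(w,g,j,m',J')}$. Here $m'=m$, and $m'=1$ is also allowed if $v\in M_w$. Either $J'=J$, and the arc is called *free*, or $r(v)\notin J$ and $J'=J+r(v)$.

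For a request $(s,t,h)$, the nodes $s^+_{(w,g,j,m,J)}$ and $t^+_{(w,g',j',m',J')}$ form a *conflict pair* if all of the following hold:

- **(a)** $g^{-1}g'\ne h$ and $J\cap J'=\emptyset$;
- **(b)** the request is $w$-linked in $G_{\min(j,j')}$;
- **(c)** $m+m'>0$, or the request is $w$-linked in $G-M_w$.

For an arc set $F$, let $R(F)$ be the set of nodes reachable from $\mathsf s$ in $D-F$. Let $F(Z,C)$ consist of all inner arcs at vertices of $Z$ and all free inner arcs at vertices of $C$.

A pair $(Z,C)$ is *admissible* if:

- $Z\subseteq U$;
- $r$ maps $Z$ injectively into $[k]$ and $C$ injectively into $[q]\setminus[k]$;
- $R(F(Z,C))$ contains no conflict pair.

### 4.3 Soundness and Completeness

**Lemma 13.** *If $(Z,C)$ is admissible, then $Z$ is a solution.*

*Proof.* We have $Z\subseteq U$ and $|Z|\le k$. Suppose $G-Z$ has a bad path for a request $(s,t,h)$. It contains some $w\in W$, so it splits into paths from $w$ to $s$ and from $w$ to $t$.

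Follow each half in $D$ from the start arc of $w$. At each later vertex, spend its role exactly when it lies in $C$, and set the mark whenever possible. All required step arcs exist: when a half moves from $v$ to $u$ at level $j$, its part up to $v$ is a path from $W$ in $G_j$ that avoids $u$. No role is spent twice, within one half or across the two, because $r$ is injective on $C$.

The two final nodes therefore lie in $R(F(Z,C))$ and satisfy (a). The bad path lies in $G_{\min(j,j')}$, which gives (b). If both marks are 0, then it avoids $M_w$, which gives (c). So the nodes form a conflict pair, a contradiction. ∎

**Lemma 14.** *For every solution $Z$, with good probability there is a set $C$ such that $(Z,C)$ is admissible.*

*Proof.* Assume Theorem 8 succeeds with the set $C$. With probability at least $q^{-q}$, the roles are as required on $Z\cup C$.

Suppose that $R(F(Z,C))$ contains a conflict pair for a request $(s,t,h)$ and a root $w$. Directed paths to its two nodes project to walks in $H$ from $w$ to $s$ and from $w$ to $t$. Neither walk returns to $w$. Passing a vertex of $C-w$ spends its role, so by (a) the two walks together visit each such vertex at most once.

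Let $A$ be the cell of $w$. We claim that neither walk returns to $A$ after leaving it. Suppose a walk first leaves $A$ at the gate $c$. By Lemma 6, it can return only by stepping from $P_c-c$ to $c$. This is excluded if $c=w$ or $c\in C$. Otherwise, $c$ is sealed in some $G_i$ by (C2). The walk so far lies in $V(A)\cup P_c$, which is contained in $V(G_i)$ by (C1). So its level is at least $i$, and the step arc to $c$ does not exist. This proves the claim.

By Lemma 7, $s$ and $t$ lie in one cell. We distinguish three cases.

*Case 1: this cell is $A$.* Both walks stay in $A$, so $g^{-1}g'=h$ by Lemma 7. This contradicts (a).

*Case 2: $s,t\in P_c-c$ for a gate $c\ne w$ of $A$.* Both walks visit $c$, so $c\notin C$, and $c$ is sealed in some $G_i$. Both walks stay in $V(A)\cup P_c$, so $j,j'\ge i$. Hence $c$ separates both $s$ and $t$ from $w$ in $G_{\min(j,j')}$. This contradicts (b).

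*Case 3: $s,t\in P_w-w$.* Then $s,t\in Q_{w,c}$ for some $c$. Both walks visit $c$, so $c\notin C$. By (C4), the request is not $w$-linked in $G-M_w$.

After their first vertex, both walks stay in $P_w-w$, because $w$ is the only neighbour of this set in $H$. Neither walk enters a set $Q_{w,c'}-c'$ with $c'\in C$, since it would have to visit $c'$ a second time to reach $Q_{w,c}$. By (C3), the walks avoid $M_w$, so $m=m'=0$. This contradicts (c). ∎

The next theorem is proved in Section 5.

**Theorem 15.** *There is a randomized FPT algorithm that either fails or returns an admissible pair. For every admissible pair $(Z,C)$, with good probability it returns a pair $(Z',C')$ with $\omega(Z')\le\omega(Z)$.*

*Proof of Theorem 1.* Given a rooted instance, run the algorithm of Theorem 8, choose the roles, build $D$, and apply Theorem 15. By Lemma 13, the returned set $Z'$ is a solution. By Lemma 14 applied to an optimal solution, $Z'$ is optimal with good probability. Lemma 12 completes the proof. ∎

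## 5 Solving the Relaxation

Let $\kappa$ be $4q$ times the number of states. Then $\kappa$ is bounded, and $|F(Z,C)|\le\kappa$ for every admissible pair.

### 5.1 Augmentation for Pair Cuts

Let $D'\supseteq D$ be a digraph with arc-disjoint paths $L_1,\dots,L_\lambda$ starting at $\mathsf s$, where $\lambda\ge1$. A *selection* chooses one arc from each path. The nodes of a path up to the tail of its chosen arc are *front* nodes, and its remaining nodes are *rear* nodes.

The *range* of a selection is the set of nodes reachable from front nodes along arcs that lie on none of the paths. The selection is *feasible* if its range contains no rear node and no conflict pair.

The range of a feasible selection contains $\mathsf s$, and only chosen arcs leave it. So if $F'$ is the set of chosen arcs that belong to $D$, then $R(F')$ contains no conflict pair.

The next lemma borrows the idea of adding auxiliary flow paths from [15]. We construct them by isolation in the style of Valiant and Vazirani [25].

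**Lemma 16.** *There is a randomized FPT algorithm that either fails or outputs $D'$ and $L_1,\dots,L_\lambda$ as above, with $\lambda\le2\kappa+1$. Let $F$ be a set of at most $\kappa$ arcs such that $R(F)$ contains no conflict pair. With good probability there is a feasible selection such that all chosen arcs of $D$ lie in $F$, all front nodes of $D$ lie in $R(F)$, and no rear node lies in $R(F)$.*

*Proof.* Let $D_0$ be $D$ with a new sink $\mathsf t$ and an arc $\mathsf s\to\mathsf t$. Let $F_0$ be the set of arcs of $D_0$ that leave $R(F)$. The algorithm builds digraphs $D_0\subseteq D_1\subseteq\cdots$. In the analysis we maintain a star cut $F_i$ of $D_i$, with source side $R_i$, such that:

- $R_i\cap V(D)=R(F)$ and $F_i\cap E(D)\subseteq F$;
- $|F_i|\le\kappa+1+i$;
- at most $\kappa-i$ arcs of $F_i$ lie outside its core.

In round $i$, apply Theorem 4 to $D_i$ with budget $2\kappa+1$. Fail unless the number of flow paths is between 1 and $2\kappa+1$. Replace each added arc by $2\kappa+2$ parallel arcs, and make the flow paths arc-disjoint. Call the resulting digraph $D_i'$.

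Assume Theorem 4 succeeds for $F_i$, and select the core arcs. Front nodes lie in $R_i$ and rear nodes do not, so the range contains $R_i$. Every node of the range is reachable from $\mathsf s$ without using core arcs, and every rear node reaches $\mathsf t$ without using them. As the core is an $\mathsf{st}$-cut, the range contains no rear node.

If the range contains no conflict pair, then $D_i'$ and its flow paths are the required output. This is certainly so when every arc of $F_i$ is in the core, because the range then equals $R_i$. The algorithm guesses the first round $i\le\kappa$ in which it is so.

In earlier rounds, we extend $D_i'$ to $D_{i+1}$ as follows.

1. Choose $a\in\{1,\dots,\lceil\log(2|V(D)|^2)\rceil\}$ uniformly. Keep each conflict pair independently with probability $2^{-a}$, and order each kept pair at random.
2. Choose a flow path $x_0x_1\cdots x_e$ uniformly. Add a path $\mathsf s\to y_e\to\dots\to y_0\to\mathsf t$ on new nodes.
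3. For each kept pair $(u,v)$, let $\theta(v)$ be the least index such that $x_{\theta(v)}$ reaches $v$ in $D_i'$ without using arcs of flow paths. If this index exists, add the arc $u\to y_{\theta(v)}$.

For one value of $a$, the expected number of kept pairs inside the range lies in $(1/4,1/2]$. For this value, exactly one such pair is kept with probability at least $1/8$. One of its nodes lies outside $R_i$.

Let $x_cx_{c+1}$ be the selected arc of the chosen path. With good probability, the isolated pair is ordered as $(u^*,v^*)$ with $u^*\notin R_i$, and the chosen path satisfies $\theta(v^*)\le c$. Put
$$F_{i+1}=F_i+y_{c+1}y_c,\qquad R_{i+1}=R_i\cup\{y_{c+1},\dots,y_e\}.$$

Suppose a kept pair $(u,v)$ had $u\in R_i$ and $\theta(v)\le c$. It would lie inside the range and so equal $(u^*,v^*)$, which is impossible as $u^*\notin R_i$. Hence $F_{i+1}$ is a star cut with source side $R_{i+1}$. Its core contains the previous core and the new arc $y_{c+1}y_c$.

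Finally, take a path from $\mathsf s$ to $u^*$ in $D_i'$ that avoids the core. It leaves $R_i$, so it has a last arc in $F_i$, and this arc is outside the core. Its head now reaches $\mathsf t$ through $u^*$ and $y_{\theta(v^*)}$ without using $F_{i+1}$. So this arc joins the core, and the invariants hold for $i+1$. ∎

### 5.2 Excluding Grids

For a set $F$ of inner arcs, its *support* $\mathrm{supp}(F)\subseteq V(G)$ consists of:

- the roots $W$;
- the vertices that carry an arc of $F$;
- for every $j$, the top (unless it is $\rho$) of each block of $\widehat G_j$ whose piece contains a vertex carrying an arc of $F$.

Thus $|\mathrm{supp}(F)|\le|W|+(k+2)|F|$. Let $\Delta(F_1,F_2)$ be the set of vertices of $G$ that have a node in exactly one of $R(F_1)$ and $R(F_2)$.

**Lemma 17.** *Let $F_1,\dots,F_4$ be sets of inner arcs, and put $\Delta=\Delta(F_1,F_2)$ and $\Delta'=\Delta(F_3,F_4)$. Suppose that $\Delta$ avoids the supports of $F_3$ and $F_4$, and that $\Delta'$ avoids the supports of $F_1$ and $F_2$. Then $\Delta\cap\Delta'=\emptyset$.*

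*Proof.* A *$\Delta$-witness* for a vertex $x$ is a directed path from $\mathsf s$ to a node of $x$ that avoids $F_a$ and ends outside $R(F_b)$, where $\{a,b\}=\{1,2\}$. Define $\Delta'$-witnesses in the same way.

If $x\notin W$ and $x$ carries no arc of $F_1\cup F_2$, then a $\Delta$-witness for $x$ can be *shortened*. We remove its last step arc and the inner arc after it, if any. The removed arcs are not in $F_b$, so we obtain a $\Delta$-witness for the previous vertex of the walk. The same applies to $\Delta'$.

Suppose $v\in\Delta\cap\Delta'$. Choose $v$ and two witnesses for it so that their total length is minimum. By symmetry, assume that the $\Delta$-witness ends at level $j$ and the $\Delta'$-witness at level at least $j$. Levels never increase along a path, so both walks lie in $G_j$. Let $B$ be the block of $\widehat G_j$ with $v\in B^\circ$.

If either walk steps from $u$ to a vertex $x\in B^\circ$, then $u\in V(B)$. Otherwise, by (B1), $x$ would separate $u$ from $W$ in $G_j$ and in all later graphs, and the step arc would not exist.

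We now shorten the $\Delta'$-witness repeatedly. We maintain that its last vertex $x$ lies in $B^\circ$ and has a node of level $j$ in exactly one of $R(F_1)$ and $R(F_2)$. This holds for $x=v$. Such an $x$ lies in $\Delta\cap\Delta'$, so it lies in none of the four supports. We can therefore shorten the witness to one for a vertex $u\in V(B)$. As $u\in\Delta'$, it avoids the supports of $F_1$ and $F_2$.

Suppose $u\in B^\circ$. By (B2), and since $u,x\notin W$, every state $\sigma$ of level $j$ gives a directed cycle
$$x^-_\sigma\to x^+_\sigma\to u^-_\tau\to u^+_\tau\to x^-_\sigma$$
with $\tau$ of level $j$. This cycle avoids $F_1\cup F_2$, so each of $R(F_1)$ and $R(F_2)$ contains all or none of its nodes. Hence $u$ has the maintained property, and we continue.

The process must end with $u=\mathrm{top}(B)$, so this vertex is not $\rho$ and has a shorter $\Delta'$-witness. Since $u$ avoids the supports of $F_1$ and $F_2$, no vertex of $B^\circ$ carries an arc of $F_1\cup F_2$. Also $B^\circ\cap W=\emptyset$, because roots lie in pieces with top $\rho$.

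We can therefore shorten the $\Delta$-witness until it leaves $B^\circ$, which happens at $u$. Now $u\in\Delta\cap\Delta'$ has two shorter witnesses, a contradiction. ∎

Let $V'\subseteq V(G)$ be linearly ordered by $<$, and let $\pi$ assign to each vertex of $V'$ one of its nodes. A vertex $v\in V'$ is *plausible* for $(<,\pi)$ if there is a set $F$ of at most $\kappa$ inner arcs such that $\pi(u)\in R(F)$ for all $u<v$ and $\pi(u)\notin R(F)$ for all $u>v$.

Plausibility can be tested in FPT time. Replace every arc that is not inner by $\kappa+1$ parallel copies, apply Lemma 3(2) to $\mathsf s$ and $\{\pi(u):u>v\}$, and inspect the resulting cuts.

**Lemma 18.** *There is a bounded $\ell$ with the following property. Let $V''\subseteq V'$ consist of vertices that are plausible for both $(<_1,\pi_1)$ and $(<_2,\pi_2)$. Then the identity relation between $(V'',<_1)$ and $(V'',<_2)$ has no $\ell$-grid.*

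*Proof.* Suppose it has one. For each odd $a\le\ell$, pick a vertex in the $a$-th row interval, and let $F_a$ show its plausibility for $(<_1,\pi_1)$. Define $F'_b$ for odd $b$ in the same way, using the column intervals and $(<_2,\pi_2)$. For each of these sets, list all nodes of the vertices in its support. Pad the lists by repetition to a common bounded length.

Colour $(a,b)$ by two bit vectors. The first records which entries of the list of $F'_b$ lie in $R(F_a)$. The second records which entries of the list of $F_a$ lie in $R(F'_b)$. The number of colours is bounded. So for a large enough bounded $\ell$, the pigeonhole principle gives odd indices $a<a'$ and $b<b'$ such that all four pairs have the same colour.

Then $\Delta(F_a,F_{a'})$ avoids the supports of $F'_b$ and $F'_{b'}$, and $\Delta(F'_b,F'_{b'})$ avoids the supports of $F_a$ and $F_{a'}$. By Lemma 17, these two sets are disjoint.

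However, the grid has a vertex $x$ in row interval $a+1$ and column interval $b+1$. It satisfies $\pi_1(x)\in R(F_{a'})\setminus R(F_a)$ and $\pi_2(x)\in R(F'_{b'})\setminus R(F'_b)$. So it lies in both sets, a contradiction. ∎

### 5.3 Ordered Constraint Problems

A relation between two ordered sets is a *staircase* if it is downward closed, possibly after reversing one or both orders. It is a *matching* if it is a partial bijection.

The unweighted form of the next lemma is due to Hatzel et al. [12]. To handle weights we give a direct proof, using the merging argument of Guillemot and Marx [11] and the dynamic programming scheme of Bonnet et al. [2].

**Lemma 19.** *Consider at most $\eta$ variables with ordered domains and weighted values, subject to at most $\eta$ binary constraints. Suppose each constraint is a staircase or a matching without an $\ell$-grid, where $\ell\ge2$. Then a satisfying assignment of minimum weight, if there is one, can be found in FPT time parameterized by $\eta+\ell$.*

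*Proof.* Mark all pairs of each matching. In each staircase, oriented to be downward closed, mark the allowed pairs that become forbidden when one coordinate is increased by one step. No marked pair of a staircase is smaller than another in both coordinates. So no marked relation has an $\ell$-grid.

Two intervals are *mixed* for a constraint if their product contains both allowed and forbidden pairs. Such a product contains a marked pair.

Start with all domains partitioned into singletons. We merge two consecutive intervals at a time until each domain is a single interval. The *load* of an interval is the number of marked products it takes part in, summed over all constraints. With $t$ intervals in total, the loads sum to at most $2\eta c_\ell t$ by Theorem 5.

If $t\ge2\eta$, there are at least $t/4$ disjoint pairs of consecutive intervals, and we merge a pair of total load at most $8\eta c_\ell$. If $t<2\eta$, all loads are at most $2\eta^2$, and we merge any pair. A merge never increases the load of another interval. So every non-singleton interval has load at most $d=8\eta c_\ell+2\eta^2$.

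A singleton is mixed with at most one interval per constraint. Hence, at every stage, the graph that joins mixed intervals has maximum degree at most $d$.

For a set $\mathcal I$ of intervals belonging to distinct variables, let $\mathrm{opt}(\mathcal I)$ be the least weight of an assignment from these intervals that satisfies all constraints among them. At each stage we store $\mathrm{opt}(\mathcal I)$ for all such sets that are connected in the mixed graph. There are at most $t(d+1)^{2\eta}$ of them.

These values determine $\mathrm{opt}$ for every set $\mathcal I$, since a constraint between two components allows either all pairs or none. The value is $\infty$ if some such constraint allows none, and is the sum over the components otherwise.

Initially the mixed graph has no edges, and the table lists the weights. After a merge, the value of a set containing the new interval is the minimum of two values from the previous stage, one for each half. The other values do not change. The last stage gives the optimum, and backtracking gives an assignment. ∎

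### 5.4 Proof of Theorem 15

Apply Lemma 16. For each path $L_i$, guess the *type* of its chosen arc. The type is either "not in $D$" or a triple $(r,\sigma,\tau)$, which stands for an inner arc $v^-_\sigma\to v^+_\tau$ with $r(v)=r$. If $r>k$, we allow only types of free arcs. The number of guesses is bounded. For a path whose type is a triple, let $e_i(v)$ be the arc of that type at $v$, if it exists.

For each role $r$ that occurs, let $V_r$ be the set of vertices $v$ of role $r$ such that $e_i(v)$ lies on $L_i$ for every path $L_i$ of role $r$. If $r\le k$, we also require $v\in U$. Each such path induces an order $<_i$ on $V_r$. Let $\pi_i(v)$ be the tail of $e_i(v)$, and let $V_r^*$ consist of the vertices of $V_r$ that are plausible for all these pairs $(<_i,\pi_i)$.

We create one variable for each path $L_i$. Its domain is either the set of arcs of $L_i$ outside $D$ or the set $\{e_i(v):v\in V_r^*\}$, according to its type. The domain is ordered along the path.

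For an arc $e$ of $L_i$, let $R_i(e)$ be the set of nodes reachable from the part of $L_i$ up to the tail of $e$, using arcs on none of the paths. This set grows as $e$ moves along $L_i$. For all $i,i'$, we impose the following conditions on their values $e,e'$.

1. No conflict pair has one node in $R_i(e)$ and the other in $R_{i'}(e')$.
2. The set $R_i(e)$ contains no node of $L_{i'}$ from the head of $e'$ onwards.
3. If the two paths have the same role, then $e$ and $e'$ are arcs at the same vertex.

For $i=i'$ these conditions only restrict the domain. For $i\ne i'$, conditions 1 and 2 are staircases, and condition 3 is a matching that has no $\ell$-grid by Lemma 18. Conditions 1 and 2 together say exactly that the selection is feasible.

For each occurring role $r\le k$, choose one path $L_i$ of that role and give $e_i(v)$ the weight $\omega(v)$. All other values have weight 0. Solve the resulting problem by Lemma 19.

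A satisfying assignment determines one vertex for each occurring role. Let $Z'$ consist of those with role at most $k$, and let $C'$ consist of the others. The selection is feasible, and its arcs in $D$ lie in $F(Z',C')$. So $(Z',C')$ is admissible, and $\omega(Z')$ is the weight of the assignment. We return this pair.

Conversely, let $(Z,C)$ be admissible. With good probability, Lemma 16 succeeds for $F=F(Z,C)$ and the types of its selection are guessed correctly. Chosen arcs of the same role then lie at the same vertex of $Z\cup C$. The set $F$ shows that this vertex is plausible, because the tails of earlier arcs on a path are front nodes and the tails of later arcs are rear nodes. So the selection is a satisfying assignment, and its weight is at most $\omega(Z)$. ∎

## 6 Conclusion

We have shown that Parity Multicut has a randomized FPT algorithm parameterized by the solution size, and that the same holds with weights and for every finite group. The covering strategy of [8] thus extends to constraints on simple paths, where the hidden balanced subgraph has no small boundary.

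We have not derandomized the algorithm, and its dependence on $k$ is large because of Lemma 18. A deterministic algorithm with running time $2^{k^{O(1)}}n^{O(1)}$ is a natural next goal.

Two extensions remain open. Can $|\Gamma|$ be removed from the parameter, as it can for Group Feedback Vertex Set [7]? And what happens if a request forbids a single label, for example all paths whose length is divisible by 3? Lemma 7 fails for such requests, so the blocks of $G-Z$ no longer describe the solutions.
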